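\documentclass[leqno]{amsart}

\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\PT}{\mathrm{PT}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Almost projective modules, almost free groups, and transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16D40, 03E75, 20E05, 20J05, 16E10.}
\keywords{$\kappa$--projective module, Mittag--Leffler module, almost free group, transversal, cohomological dimension.}

\begin{abstract}
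By a theorem of Herbera and Trlifaj, the flat Mittag--Leffler modules form the first level of the hierarchy of $\kappa$--projective modules. We consider two questions on this hierarchy: (1) What separates such a module from being projective? (2) For which cardinals does almost projective imply projective?

For (1), we show that a module of projective dimension at most one is projective, if and only if certain families of countable sets have transversals. The Mittag--Leffler condition says that these sets are non--empty. For (2), we prove that a non--projective $\lambda$--projective module with $\lambda$ generators exists over some ring, if and only if one exists over every non--right perfect ring, if and only if the transversal problem for countable sets is not compact at $\lambda$. Shelah proved the case of abelian groups in 1985. As the size of the ring is not restricted, the result applies to group rings. It follows that there is a non--free almost free group of cardinality $\lambda$, if and only if there is such an abelian group. The same principle governs the cohomological dimension of groups and the global dimension of rings.
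\end{abstract}

\maketitle

\section{Introduction}

In 1951, Higman constructed a non--free group of cardinality $\aleph_1$ all of whose countable subgroups are free \cite{Hi}. The module theoretic counterparts of such groups are the $\kappa$--projective modules of Eklof and Mekler \cite{EM}, in which almost all submodules with fewer than $\kappa$ generators are projective. Herbera and Trlifaj \cite{HT} discovered that over any ring, the $\aleph_1$--projective modules are the flat Mittag--Leffler modules of Raynaud and Gruson \cite{RG}, which Drinfeld had proposed as infinite dimensional vector bundles \cite{D}. Thus the first level of the hierarchy has a description that is uniform in the ring. This leads to two questions about the remaining levels:

\smallskip
(1) \, What must be added to the Mittag--Leffler condition to obtain projectivity?

\smallskip
(2) \, For which regular cardinals $\lambda$ is there a $\lambda$--projective module with $\lambda$ generators that is not projective? Is the answer the same for all non--perfect rings, and for groups?

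\smallskip
For abelian groups, question (2) was settled by Shelah \cite{S85}. A \emph{transversal} of an indexed family of sets is a one--to--one choice function. For an uncountable cardinal $\lambda$, consider the statement
\begin{quote}
$\PT(\lambda)$: \, a family of $\lambda$ countable sets has a transversal, provided that each subfamily of fewer than $\lambda$ sets has one.
\end{quote}
Shelah proved that $\PT(\lambda)$ holds, if and only if each almost free abelian group of cardinality $\lambda$ is free. Much is known about this statement. It holds for singular $\lambda$ \cite{S75}. Magidor and Shelah \cite{MS} showed that it fails for all regular uncountable $\lambda<\aleph_{\omega^2}$, and that, relative to large cardinals, it can hold at $\aleph_{\omega^2+1}$.

One half of Shelah's theorem is not special to abelian groups: a failure of $\PT(\lambda)$ also produces non--free almost free groups, and modules over non--perfect rings (see \cite{S85} and \cite[Chap.\ VII]{EM}). The other half extracts a family of sets from an abelian group by means of linear algebra. For non--commutative groups, and for modules over general rings, this half has to our knowledge remained open. It does not follow by abelianization, since a non--free locally free group can even be perfect. What has been available are sufficient conditions for almost free to imply free, such as the reflection principle of \cite{MS}, or a strongly compact cardinal above the size of the ring \cite{ST}.

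\smallskip
We prove the missing half. By Theorem \ref{main}, the following are equivalent for each regular uncountable $\lambda$:
\begin{itemize}
\item $\PT(\lambda)$;
\item over \emph{every} ring, each $\lambda$--projective module with $\lambda$ generators is projective;
\item the same holds over \emph{some} non--right perfect ring;
\item each group of cardinality $\lambda$ whose smaller subgroups are free is itself free.
\end{itemize}
So the answer to question (2) does not depend on the ring, and almost free groups and almost free abelian groups fail to be free in exactly the same cardinals. The case of groups is deduced from that of modules by the Stallings--Swan theorem. For this it is essential that the ring is allowed to be as large as the module.

The key step is Theorem \ref{criterion}. It characterizes the split monomorphisms between direct sums of countably generated modules in terms of transversals, and it uses no notion of rank. In Theorem \ref{ML} we apply it to answer question (1) for all modules of projective dimension at most one, and so for all flat modules over countable rings.

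Section \ref{construct} contains the known half of the equivalence. This is the only place where we use the combinatorial part of \cite{S85}. In Section \ref{groups} we prove the main theorem, together with its versions for pure--projective modules, cohomological dimension, and global dimension. Finally, Section \ref{hierarchy} determines the cardinals $\kappa$ at which the hierarchy of $\kappa$--projective modules collapses.

\smallskip
Rings are associative with $1$, and modules are right modules. A chain is \emph{continuous} if it is increasing, indexed by an ordinal, and each term with a limit index is the union of the previous ones. Let $\kappa$ be a regular uncountable cardinal. Following \cite{HT}, a \emph{$\kappa$--dense system} in a module $M$ is a directed set of submodules which is closed under unions of well--ordered chains of length $<\kappa$, and such that each subset of $M$ of cardinality $<\kappa$ lies in one of its members. The module $M$ is \emph{$\kappa$--projective} if it has a $\kappa$--dense system of $<\kappa$--generated projective submodules.

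We will use freely Kaplansky's theorem \cite[26.1]{AF}: a direct summand of a direct sum of countably generated modules is again such a direct sum.

\section{Split monomorphisms and transversals}\label{splitting}

\begin{Notation}\label{setup}
Throughout this section, $R$ is an arbitrary ring and
$$f\colon Q=\bigoplus_{j\in J}Q_j\longrightarrow P=\bigoplus_{i\in I}P_i$$
is a homomorphism, where all the $Q_j$ and $P_i$ are countably generated. For $K\subseteq J$ and $X\subseteq I$, we denote by $Q_K$ and $P_X$ the corresponding partial sums. Let $\supp K$ be the least set $X$ with $f(Q_K)\subseteq P_X$. The operation $\supp$ commutes with unions, and takes countable sets to countable sets.

We say that $K$ \emph{splits modulo $X$} if there is a homomorphism $g\colon P\to Q_K$ such that $g(P_X)=0$ and $gf$ is the identity on $Q_K$. If $X=\emptyset$, we just say that $K$ \emph{splits}. So $J$ splits, if and only if $f$ is a split monomorphism.
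\end{Notation}

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(i)] If $K$ splits modulo $X$, $K'\subseteq K$, and $X'\cap\supp K'\subseteq X$, then $K'$ splits modulo $X'$.
\item[(ii)] If $K$ splits modulo $X$, then there are countable sets $\varphi(i)\subseteq K$ $(i\in I)$ such that for each $Y\subseteq I$, the set $K\setminus\varphi[Y]$ splits modulo $X\cup Y$. Here $\varphi[Y]=\bigcup_{i\in Y}\varphi(i)$.
\item[(iii)] Let $(K_\alpha\mid\alpha\le\sigma)$ be a continuous chain of subsets of $J$ with $K_0=\emptyset$. If $K_{\alpha+1}\setminus K_\alpha$ splits modulo $X\cup\supp K_\alpha$ for each $\alpha<\sigma$, then $K_\sigma$ splits modulo $X$.
\end{itemize}
\end{Lemma}

\begin{proof}
In (i) and (ii), let $g$ witness that $K$ splits modulo $X$.

(i). Precompose $g$ with the projection of $P$ onto $P_{\supp K'}$, and follow it by the projection of $Q_K$ onto $Q_{K'}$.

(ii). As $P_i$ is countably generated, $g(P_i)\subseteq Q_{\varphi(i)}$ for a countable set $\varphi(i)\subseteq K$. The composite of $g$ with the projection onto $Q_{K\setminus\varphi[Y]}$ vanishes on $P_{X\cup Y}$.

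(iii). Put $S_\alpha=\supp K_\alpha$. We construct maps $g_\alpha\colon P_{S_\alpha}\to Q_{K_\alpha}$, each extending the previous ones, such that $g_\alpha$ vanishes on $P_{X\cap S_\alpha}$ and $g_\alpha f$ is the identity on $Q_{K_\alpha}$. At limit ordinals we take unions. Given $g_\alpha$, let $h$ witness that $K_{\alpha+1}\setminus K_\alpha$ splits modulo $X\cup S_\alpha$, and let $\pi\colon P\to P_{S_\alpha}$ be the projection. Let $g_{\alpha+1}$ be the restriction to $P_{S_{\alpha+1}}$ of
$$g_\alpha\pi+h-g_\alpha\pi fh.$$
This map extends $g_\alpha$, because $h(P_{S_\alpha})=0$, and it vanishes on $P_X$. For $q\in Q_{K_{\alpha+1}\setminus K_\alpha}$, it takes $f(q)$ to $g_\alpha\pi f(q)+q-g_\alpha\pi f(q)=q$. Finally, extend $g_\sigma$ by zero to $P$.
\end{proof}

The next lemma is an instance of Shelah's Singular Compactness Theorem \cite{S75}. We give the proof in our setting, following the pattern of \cite{Ho} and \cite[\S IV.3]{EM}.

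\begin{Lemma}\label{singular}
Let $K\subseteq J$ have singular cardinality $\mu$. If each subset of $K$ of cardinality $<\mu$ splits modulo $X$, then so does $K$.
\end{Lemma}

\begin{proof}
Let $\nu<\mu$ be infinite. Call $A\subseteq K$ \emph{$\nu$--pure} if $|A|=\nu$, and each $L\subseteq K\setminus A$ with $|L|\le\nu$ splits modulo $X\cup\supp A$.

We claim that each $A_0\subseteq K$ of cardinality $\nu$ is contained in a $\nu$--pure set. Otherwise, there is a continuous chain $(A_\alpha\mid\alpha<\nu^+)$ of subsets of $K$ of cardinality $\nu$ such that no $A_{\alpha+1}\setminus A_\alpha$ splits modulo $X\cup\supp A_\alpha$. Its union $B$ has cardinality $\nu^+<\mu$, so $B$ splits modulo $X$. Take $\varphi$ for $B$ as in Lemma \ref{basic}(ii). There is $\alpha<\nu^+$ with $\varphi[\supp A_\alpha]\subseteq A_\alpha$. Then $B\setminus A_\alpha$ splits modulo $X\cup\supp A_\alpha$, and hence so does $A_{\alpha+1}\setminus A_\alpha$. This contradiction proves the claim.

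Let $\theta=\cf\mu$, and let $(\mu_\beta\mid\beta<\theta)$ be a strictly increasing continuous sequence of cardinals with supremum $\mu$ and $\mu_0\ge\theta$. By induction on $n<\omega$, we choose $\mu_\beta$--pure sets $A^n_\beta$ for all $\beta<\theta$, increasing with $n$. Put $A_\beta^{-1}=\emptyset$, and choose the $A^0_\beta$ so that they cover $K$.

Assume that the sets $A^n_\beta$ are chosen. Then $A^n_\beta\setminus A^{n-1}_\beta$ splits modulo $X\cup\supp A^{n-1}_\beta$. Let $\varphi^n_\beta$ be the corresponding function from Lemma \ref{basic}(ii), and fix an enumeration $A^n_\beta=\{a^n_{\beta,\alpha}\mid\alpha<\mu_\beta\}$. By the claim, there is a $\mu_\beta$--pure set $A^{n+1}_\beta$ containing
\begin{itemize}
\item[(a)] the elements $a^n_{\gamma,\alpha}$, for all $\gamma<\theta$ and $\alpha<\min(\mu_\beta,\mu_\gamma)$, and
\item[(b)] the sets $\varphi^m_{\beta+1}[\supp A^n_\beta]$, for all $m\le n$.
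\end{itemize}

Put $A_\beta=\bigcup_{n<\omega}A^n_\beta$. By (a) and the continuity of the $\mu_\beta$, the sets $A_\beta$ form a continuous chain with union $K$. By (b), $\varphi^n_{\beta+1}[\supp A_\beta]\subseteq A_\beta$ for all $n$. Therefore $A^n_{\beta+1}\setminus(A_\beta\cup A^{n-1}_{\beta+1})$ splits modulo $X\cup\supp(A_\beta\cup A^{n-1}_{\beta+1})$. Moreover, $A_0$ splits modulo $X$. So Lemma \ref{basic}(iii) applies to the chain obtained from $\emptyset\subseteq A_0\subseteq A_1\subseteq\cdots$ by inserting the sets $A_\beta\cup A^n_{\beta+1}$ $(n<\omega)$ between $A_\beta$ and $A_{\beta+1}$.
\end{proof}

\begin{Def}\label{defect}
A \emph{defect} of $f$ is a pair $(K,s)$ of countable sets $K\subseteq J$ and $s\subseteq I$ such that $K$ does not split modulo $s$. It is \emph{persistent} if $(K,s\setminus u)$ is a defect for each finite set $u$.

A \emph{system of defects} is a family $((K_\eta,s_\eta)\mid\eta\in H)$ of defects in which the sets $K_\eta$ are pairwise disjoint. A \emph{matching} of the system is a map $c\colon H\to I$ with countable fibres such that $c(\eta)\in s_\eta$ for all $\eta\in H$.
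\end{Def}

Notice that a system has a matching, if and only if the family of countable sets $(s_\eta\times\omega\mid\eta\in H)$ has a transversal.

\begin{Th}\label{criterion}
The map $f$ is a split monomorphism, if and only if each system of defects of $f$ has a matching.

If $f$ is a split monomorphism and all the defects in a system are persistent, then the family $(s_\eta\mid\eta\in H)$ itself has a transversal.
\end{Th}

\begin{proof}
Assume that $J$ splits, and take $\varphi$ as in Lemma \ref{basic}(ii). Given a system of defects, put
$$T_\eta=\{i\in s_\eta\mid\varphi(i)\cap K_\eta\neq\emptyset\}.$$
Then $K_\eta$ is disjoint from $\varphi[s_\eta\setminus T_\eta]$, so it splits modulo $s_\eta\setminus T_\eta$. Hence $T_\eta\ne\emptyset$, and $T_\eta$ is infinite if the defect is persistent. Since $\varphi(i)$ is countable and the $K_\eta$ are disjoint, each $i\in I$ lies in only countably many of the $T_\eta$. So any choice of elements $c(\eta)\in T_\eta$ is a matching.

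Moreover, the graph on $H$ which joins $\eta$ to $\nu$ when $T_\eta\cap T_\nu\ne\emptyset$ has countable components. A countable family of infinite sets has a transversal. So if all the $T_\eta$ are infinite, we obtain a transversal one component at a time.

For the converse we prove the following, for all $X\subseteq I$, by induction on $|K|$. The induction is modelled on Shelah's analysis by $\lambda$--systems in \cite{S85}.
\begin{itemize}
\item[$(*)$] If $K$ does not split modulo $X$, then there is a system of defects with all $K_\eta\subseteq K$ which has no matching with values in $I\setminus X$.
\end{itemize}
If $K$ is countable, the single defect $(K,X\cap\supp K)$ will do. Let $\mu=|K|$ be uncountable. By induction, we may assume that all subsets of $K$ of smaller cardinality split modulo $X$. Then $\mu$ is regular by Lemma \ref{singular}.

Write $K$ as the union of a continuous chain $(K^\delta\mid\delta<\mu)$ of sets of cardinality $<\mu$, with $K^0=\emptyset$, and put $S_\delta=\supp K^\delta$. Let $E$ be the set of all $\delta<\mu$ such that some $L_\delta\subseteq K\setminus K^\delta$ of cardinality $<\mu$ does not split modulo $X\cup S_\delta$. Then $0\notin E$. If $E$ missed a closed unbounded set $C$, then Lemma \ref{basic}(iii), applied to the $K^\delta$ with $\delta\in C\cup\{0\}$, would show that $K$ splits modulo $X$. So $E$ is stationary. Hence so is the set $E'$ of all limit ordinals $\delta\in E$ such that $L_\gamma\subseteq K^\delta$ for each $\gamma\in E\cap\delta$. The sets $L_\delta$ $(\delta\in E')$ are pairwise disjoint.

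For each $\delta\in E'$, the inductive hypothesis gives a system of defects, indexed by a set $H_\delta$ and with all $K_\eta\subseteq L_\delta$, which has no matching with values outside $X\cup S_\delta$. The disjoint union of these systems is a system of defects. Suppose it has a matching $c$ with values outside $X$. Then for each $\delta\in E'$ there is $\eta_\delta\in H_\delta$ with $c(\eta_\delta)\in S_\delta=\bigcup_{\beta<\delta}S_\beta$. By Fodor's Lemma, there is $\beta<\mu$ such that $c(\eta_\delta)\in S_\beta$ for $\mu$ many $\delta$. As $|S_\beta|<\mu$, some fibre of $c$ is uncountable, a contradiction.

This proves $(*)$, and the case $K=J$, $X=\emptyset$ finishes the proof.
\end{proof}

\begin{Cor}\label{compact}
Let $\lambda$ be an uncountable cardinal such that $\PT(\lambda)$ holds. If $|J|\le\lambda$ and each subset of $J$ of cardinality $<\lambda$ splits, then $f$ is a split monomorphism.
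\end{Cor}

\begin{proof}
Consider a system of defects indexed by $H$. The sets $K_\eta$ are non--empty and disjoint, so $|H|\le\lambda$. If $H'\subseteq H$ and $|H'|<\lambda$, then $K=\bigcup_{\eta\in H'}K_\eta$ has cardinality $<\lambda$, so it splits. By Theorem \ref{criterion} for the restriction of $f$ to $Q_K$, the family $(s_\eta\times\omega\mid\eta\in H')$ has a transversal. By $\PT(\lambda)$, so does $(s_\eta\times\omega\mid\eta\in H)$. Now apply Theorem \ref{criterion} to $f$.
\end{proof}

\section{Mittag--Leffler conditions and almost projective modules}\label{modules}

Let $M$ be a module of projective dimension at most one. Then there is an exact sequence
\begin{equation}\label{pres}
0\to Q\overset{f}\to P\to M\to0
\end{equation}
with $P$ and $Q$ projective, and by Kaplansky's theorem we are in the setting of Notation \ref{setup}. We identify $Q$ with $f(Q)$. A set $K\subseteq J$ then splits, if and only if $Q_K$ is a direct summand of $P$.

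\begin{Lemma}\label{small}
Let $K\subseteq J$. If $\supp K\subseteq S\subseteq I$ and the image of $P_S$ in $M$ is projective, then $K$ splits.
\end{Lemma}

\begin{proof}
The kernel $Q\cap P_S$ of $P_S\to M$ is a direct summand of $P_S$, and hence of $P$. It contains $Q_K$, which is a direct summand of $Q$, and hence of $Q\cap P_S$.
\end{proof}

The following answers question (1). It applies to each flat module over a countable ring, because such modules have projective dimension at most one \cite{J}.

\begin{Th}\label{ML}
Let $R$ be a ring, and $M$ a module with a presentation \eqref{pres}.
\begin{itemize}
\item[(i)] $M$ is flat Mittag--Leffler, if and only if $s\neq\emptyset$ for each defect $(K,s)$ of $f$.
\item[(ii)] $M$ is projective, if and only if for each system of defects of $f$, the family $(s_\eta\times\omega\mid\eta\in H)$ has a transversal.
\end{itemize}
\end{Th}

\begin{proof}
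Part (ii) is Theorem \ref{criterion}. The condition in (i) says that each countable $K\subseteq J$ splits.

Assume this. Then $M$ is the direct limit of the projective modules $P/Q_K$ with $K$ countable, so $M$ is flat. The direct limit of each countable chain in this system is again a member of the system. By \cite[Proposition 2.2]{HT}, this implies that $M$ is Mittag--Leffler.

Conversely, a flat Mittag--Leffler module $M$ has an $\aleph_1$--dense system $\C$ of countably generated projective submodules \cite[Theorem 2.9]{HT}. Given a countable $K$, choose countable sets $\supp K=S_0\subseteq S_1\subseteq\cdots$ and modules $C_n\in\C$ such that $C_n$ lies between the images of $P_{S_n}$ and $P_{S_{n+1}}$. For $S=\bigcup_nS_n$, the image of $P_S$ is $\bigcup_nC_n\in\C$. So $K$ splits by Lemma \ref{small}.
\end{proof}

We turn to question (2). The next statement is the form of Corollary \ref{compact} that we will use in the applications.

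\begin{Prop}\label{summands}
Let $\lambda$ be a regular uncountable cardinal such that $\PT(\lambda)$ holds. Let $R$ be any ring, $P$ a direct sum of countably generated modules, and $(Q^\alpha\mid\alpha<\lambda)$ a continuous chain of $<\lambda$--generated direct summands of $P$. Then $Q=\bigcup_{\alpha<\lambda}Q^\alpha$ is a direct summand of $P$.
\end{Prop}

\begin{proof}
We may assume that $Q^0=0$. Write $Q^{\alpha+1}=Q^\alpha\oplus C_\alpha$, so that $Q=\bigoplus_{\alpha<\lambda}C_\alpha$. Each $C_\alpha$ is a $<\lambda$--generated direct summand of $P$, hence a direct sum of fewer than $\lambda$ countably generated modules. This gives a decomposition $Q=\bigoplus_{j\in J}Q_j$ with $|J|\le\lambda$. Since $\lambda$ is regular, each $Q_K$ with $|K|<\lambda$ is a direct summand of some $Q^\alpha$, and hence of $P$. So Corollary \ref{compact} applies to the inclusion $Q\subseteq P$.
\end{proof}

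For a class $\Scal$ of finitely presented modules, let $\Add\Scal$ be the class of all direct summands of direct sums of modules from $\Scal$. The choice $\Scal=\{R\}$ gives the projective modules, and the class of all finitely presented modules gives the pure--projective ones.

\begin{Lemma}\label{presentation}
Let $\lambda$ be an uncountable cardinal and $\Scal$ a class of finitely presented modules. Let $M$ be the union of a continuous chain $(M_\alpha\mid\alpha<\lambda)$ of $<\lambda$--generated modules from $\Add\Scal$. Then there are a direct sum $P$ of modules from $\Scal$ and an epimorphism $P\to M$ whose kernel is the union of a continuous chain $(Q^\alpha\mid\alpha<\lambda)$ of direct summands of $P$. If $\lambda$ is regular, all the $Q^\alpha$ are $<\lambda$--generated.
\end{Lemma}

\begin{proof}
We may assume that $M_0=0$. For each $\beta<\lambda$, choose a split epimorphism $F_\beta\to M_{\beta+1}$, where $F_\beta$ is a direct sum of fewer than $\lambda$ modules from $\Scal$. Put $P=\bigoplus_{\beta<\lambda}F_\beta$ and $P^\alpha=\bigoplus_{\beta<\alpha}F_\beta$. Let $Q^\alpha$ be the kernel of the induced map $p_\alpha\colon P^\alpha\to M_\alpha$.

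A map from a finitely presented module to $M_\alpha$, $\alpha>0$, factors through some $M_{\beta+1}$ with $\beta<\alpha$, and hence through $p_\alpha$. So each map from a module in $\Add\Scal$ to $M_\alpha$ factors through $p_\alpha$. In particular the identity of $M_\alpha$ does, whence $Q^\alpha$ is a direct summand of $P^\alpha$. If $\lambda$ is regular, then $P^\alpha$ is $<\lambda$--generated.
\end{proof}

\begin{Th}\label{almostproj}
Let $\lambda$ be a regular uncountable cardinal such that $\PT(\lambda)$ holds. Let $R$ be any ring, $\Scal$ a class of finitely presented modules, and $M$ a $\leq\lambda$--generated module with a $\lambda$--dense system of $<\lambda$--generated modules from $\Add\Scal$. Then $M\in\Add\Scal$.

In particular, each $\leq\lambda$--generated $\lambda$--projective module is projective.
\end{Th}

\begin{proof}
The module $M$ is the union of a continuous chain of length $\lambda$ of members of the dense system. By Proposition \ref{summands}, the epimorphism from Lemma \ref{presentation} splits.
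\end{proof}

\section{Constructing modules and groups from families of sets}\label{construct}

The results of this section are essentially known, cf.\ \cite{S85} and \cite[Chap.\ VII]{EM}. They rest on Shelah's theorem that a failure of $\PT(\lambda)$ is witnessed by a family with the \emph{reshuffling property}. We state only the part that we need.

\begin{Th}[Shelah \cite{S85}; see {\cite[\S\S VII.3, VII.3A]{EM}}]\label{shelah}
Let $\lambda$ be a regular uncountable cardinal such that $\PT(\lambda)$ fails. Then there is a family $(s_\eta\mid\eta\in H)$ of countably infinite sets, with $|H|=\lambda$, such that
\begin{itemize}
\item[(a)] the family has no transversal, and
\item[(b)] each $H'\subseteq H$ with $|H'|<\lambda$ has a well--ordering $\prec$ such that the set $s_\eta\setminus\bigcup\{s_\nu\mid\nu\in H',\ \nu\prec\eta\}$ is infinite for all $\eta\in H'$.
\end{itemize}
\end{Th}

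\begin{Prop}\label{examples}
Let $\lambda$ be a regular uncountable cardinal such that $\PT(\lambda)$ fails.
\begin{itemize}
\item[(i)] Over each non--right perfect ring $R$, there is a $\leq\lambda$--generated $\lambda$--projective module that is not projective.
\item[(ii)] There is a non--free group of cardinality $\lambda$ all of whose subgroups of smaller cardinality are free.
\end{itemize}
\end{Prop}

\begin{proof}
Take a family as in Theorem \ref{shelah}. Enumerate each $s_\eta$ without repetitions as $\{s_\eta(k)\mid k<\omega\}$.

(i). By Bass's theorem \cite[\S28]{AF}, there are $a_k\in R$ $(k<\omega)$ such that the module $F$ with generators $z_k$ and relations $z_k=z_{k+1}a_k$ is not projective. For $H'\subseteq H$, let $M(H')$ be the module with generators $e_b$ $(b\in\bigcup_{\eta\in H'}s_\eta)$ and $z_{\eta,k}$ $(\eta\in H',\,k<\omega)$, and relations
\begin{equation}\label{rel}
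z_{\eta,k}=z_{\eta,k+1}a_k+e_{s_\eta(k)}\qquad(\eta\in H',\ k<\omega).
\end{equation}
Put $M=M(H)$. In a non--trivial linear combination of the relations that involves $\eta$, the generator $z_{\eta,k}$ with the least $k$ involved has a non--zero coefficient. So the relations are linearly independent, and each $M(H')$ embeds in $M$.

Let $|H'|<\lambda$, and adjoin the $\eta\in H'$ one at a time along the well--ordering from (b). At the step for $\eta$, let $T$ be the infinite set of those $k$ for which $e_{s_\eta(k)}$ has not appeared before. For $k\in T$, the relation \eqref{rel} eliminates $e_{s_\eta(k)}$. For $k\notin T$, the relations express $z_{\eta,k}$ in terms of earlier generators and of $z_{\eta,l}$, where $l$ is the next element of $T$. So this step adds a free summand with basis $\{z_{\eta,k}\mid k\in T\}$. Hence $M(H')$ is free. Writing $H$ as the union of a continuous chain of smaller sets, we see that $M$ is $\lambda$--projective.

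Let $f\colon Q\to P$ be the free presentation of $M$ given by \eqref{rel}, and $K_\eta$ the set of the relations belonging to $\eta$. We identify each $b$ with the index of the generator $e_b$. Let $u$ be a finite set. For a large enough $m$, the relations in $K_\eta$ with $k\ge m$ become $z_{\eta,k}=z_{\eta,k+1}a_k$ modulo $s_\eta\setminus u$. These relations present $F$, so they do not split. Thus $((K_\eta,s_\eta)\mid\eta\in H)$ is a system of persistent defects. By (a) and Theorem \ref{criterion}, $M$ is not projective.

(ii). Define groups $G(H')$ by the same generators, and the relations $z_{\eta,k}=z_{\eta,k+1}^2e_{s_\eta(k)}$. For a fixed $\eta$, these relations define the free group on the $z_{\eta,k}$. In it, the $e_{s_\eta(k)}$ freely generate a subgroup, because $\{e_{s_\eta(0)},\dots,e_{s_\eta(m-1)},z_{\eta,m}\}$ is a basis of $\langle z_{\eta,0},\dots,z_{\eta,m}\rangle$ for each $m$. So $G=G(H)$ arises from the free group on all the $e_b$ by forming amalgamated products with these groups, and each $G(H')$ embeds in $G$.

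The elimination used in (i) shows that $G(H')$ is free when $|H'|<\lambda$. Each subgroup of $G$ of cardinality $<\lambda$ lies in such a $G(H')$, so it is free. The abelianization of $G$ is the module $M$ from (i), for $R=\Z$ and $a_k=2$. So $G$ is not free, and $|G|=\lambda$.
\end{proof}

\section{Almost free groups and homological dimensions}\label{groups}

For a group $G$ and a non--zero commutative ring $k$, the cohomological dimension $\cd_kG$ is the projective dimension of the trivial $kG$--module $k$. By the theorem of Stallings \cite{St} and Swan \cite{Sw}, $G$ is free, if and only if $\cd_\Z G\le1$.

\begin{Prop}\label{cd}
Let $\lambda$ be a regular uncountable cardinal such that $\PT(\lambda)$ holds, and let $n<\omega$. Let $G$ be a group of cardinality $\lambda$ such that $\cd_kG'\le n$ for each subgroup $G'$ of cardinality $<\lambda$. Then $\cd_kG\le n$.
\end{Prop}

\begin{proof}
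Let $(B_\bullet(G),d)$ be the bar resolution of $k$, so that $B_m(G)$ is the free $kG$--module on the set $G^m$. Then $\cd_kG\le n$, if and only if $d(B_{n+1}(G))$ is a direct summand of $B_n(G)$.

Write $G$ as the union of a continuous chain $(G_\alpha\mid\alpha<\lambda)$ of subgroups of cardinality $<\lambda$. The complex $B_\bullet(G_\alpha)\otimes_{kG_\alpha}kG$ is the subcomplex of $B_\bullet(G)$ spanned by the sets $G_\alpha^m$. Its terms are direct summands of the terms of $B_\bullet(G)$. Let $Q^\alpha$ be the $kG$--submodule of $B_n(G)$ generated by $d(G_\alpha^{n+1})$. As $\cd_kG_\alpha\le n$, the module $d(B_{n+1}(G_\alpha))$ is a direct summand of $B_n(G_\alpha)$. After extending scalars, we see that $Q^\alpha$ is a direct summand of $B_n(G)$.

The $Q^\alpha$ are $<\lambda$--generated, and form a continuous chain with union $d(B_{n+1}(G))$. So Proposition \ref{summands} applies, over the ring $kG$.
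\end{proof}

We can now give the full answer to question (2).

\begin{Th}\label{main}
Let $\lambda$ be a regular uncountable cardinal. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $\PT(\lambda)$.
\item[(ii)] Over every ring, each $\leq\lambda$--generated $\lambda$--projective module is projective.
\item[(iii)] There is a non--right perfect ring over which each $\leq\lambda$--generated $\lambda$--projective module is projective.
\item[(iv)] Each abelian group of cardinality $\lambda$ whose subgroups of smaller cardinality are free abelian is free abelian.
\item[(v)] Each group of cardinality $\lambda$ whose subgroups of smaller cardinality are free is free.
\item[(vi)] For every $n\ge1$, a group $G$ of cardinality $\lambda$ has $\cd_\Z G\le n$, provided that $\cd_\Z G'\le n$ for all its subgroups $G'$ of smaller cardinality.
\item[(vii)] The statement in \emph{(vi)} holds for some $n\ge1$.
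\end{itemize}
\end{Th}

\begin{proof}
By Theorem \ref{almostproj}, (i) implies (ii). Statement (iv) is the case $R=\Z$ of (ii), and it implies (iii). By Proposition \ref{examples}(i), (iii) implies (i).

By Proposition \ref{cd}, (i) implies (vi). The Stallings--Swan theorem shows that (v) is the case $n=1$ of (vi). So (vi) implies (v), and (v) implies (vii).

Finally, assume that (i) fails, let $n\ge 1$, and take $G$ from Proposition \ref{examples}(ii). Then $\cd_\Z G\ge2$, whence $\cd_\Z(G\times\Z^{n-1})\ge n+1$ by \cite[Theorem 5.5]{B}. Each subgroup of $G\times\Z^{n-1}$ of cardinality $<\lambda$ lies in $G'\times\Z^{n-1}$ for a free group $G'$, so its cohomological dimension is at most $n$. Thus (vii) fails.
\end{proof}

The equivalence of (i) and (iv), and the implications from the other statements to (i), are due to Shelah or follow directly from his work. The new part is that (i) implies (ii), (v) and (vi).

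By Dunwoody's theorem \cite{Du}, $\cd_{\mathbb Q}G\le1$ holds, if and only if $G$ acts on a tree with finite vertex stabilizers. So Proposition \ref{cd} also shows that under $\PT(\lambda)$, a group of cardinality $\lambda$ has such an action whenever all its smaller subgroups do.

There is a parallel result for rings.

\begin{Cor}\label{gldim}
Let $\lambda$ be a regular uncountable cardinal and $n\ge1$. Then $\PT(\lambda)$ is equivalent to the following statement: if a ring $R$ is the union of a continuous chain $(R_\alpha\mid\alpha<\lambda)$ of subrings of cardinality $<\lambda$ and of right global dimension $\le n$, then $R$ has right global dimension $\le n$.
\end{Cor}

\begin{proof}
Assume $\PT(\lambda)$. By Auslander's theorem, it suffices to show that each cyclic $R$--module $M$ has projective dimension $\le n$. Take a free resolution $(F_\bullet,d)$ of $M$ with bases $B_m$ of cardinality $\le\lambda$. Write each $B_m$ as the union of a continuous chain of sets $B_{m,\alpha}$ $(\alpha<\lambda)$ of cardinality $<\lambda$. Let $F_m^\alpha$ be the $R_\alpha$--span of $B_{m,\alpha}$.

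Closing under $d$, and under a choice of preimages of cycles, we obtain a closed unbounded set $C\subseteq\lambda$ such that for $\alpha\in C$, $F^\alpha_\bullet$ is a subcomplex that is exact in positive degrees. It is then a free resolution of an $R_\alpha$--module, so $d(F^\alpha_{n+1})$ is a direct summand of $F^\alpha_n$. Extending scalars, we see that the $R$--submodule $Q^\alpha$ generated by $d(B_{n+1,\alpha})$ is a direct summand of $F_n$. By Proposition \ref{summands}, so is $\bigcup_{\alpha\in C}Q^\alpha=d(F_{n+1})$. Hence $M$ has projective dimension $\le n$.

If $\PT(\lambda)$ fails, take $G$ from Proposition \ref{examples}(ii), and let $R$ be the ring of Laurent polynomials in $n-1$ variables over $\mathbb QG$. Adjoining a Laurent variable raises the global dimension by one, and group algebras of free groups over a field are hereditary. So a continuous chain of small subgroups of $G$ gives subrings $R_\alpha$ as in the statement. But $G$ is torsion--free and not free, so $\cd_{\mathbb Q}G\ge2$ by \cite{Du}. Hence $R$ has right global dimension $\ge n+1$.
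\end{proof}

\section{The hierarchy of $\kappa$--projective modules}\label{hierarchy}

So far, the number of generators of the modules has been bounded. We now remove this restriction. Over a right perfect ring all $\kappa$--projective modules are projective, because they are flat. Over all the other rings, the hierarchy collapses at the same places.

\begin{Th}\label{collapse}
Let $R$ be a non--right perfect ring, of any cardinality, and let $\kappa$ be a regular uncountable cardinal.
\begin{itemize}
\item[(i)] All $\kappa$--projective modules are $\kappa^+$--projective, if and only if $\PT(\kappa)$ holds.
\item[(ii)] All $\kappa$--projective modules are projective, if and only if $\PT(\lambda)$ holds for each regular $\lambda\ge\kappa$.
\end{itemize}
\end{Th}

\begin{proof}
(i). A $\leq\kappa$--generated $\kappa^+$--projective module is projective. So the only--if part follows from Proposition \ref{examples}(i).

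Assume $\PT(\kappa)$, and let $\C$ witness that $M$ is $\kappa$--projective. Let $\C'$ be the set of all $\leq\kappa$--generated submodules $N\subseteq M$ such that each subset of $N$ of cardinality $<\kappa$ lies in a member of $\C$ contained in $N$. Each $N\in\C'$ is $\kappa$--projective, hence projective by Theorem \ref{almostproj}. Each subset of $M$ of cardinality $\le\kappa$ lies in the union of a chain of length $\kappa$ in $\C$, and this union belongs to $\C'$.

It remains to show that $\C'$ contains the union $N$ of each chain $(N_\beta\mid\beta<\theta)$ in $\C'$, where $\theta\le\kappa$ is regular. This is clear for $\theta=\kappa$. If $\theta<\kappa$ and $Y\subseteq N$ has cardinality $<\kappa$, choose inductively an increasing chain of modules $C_\beta\in\C$ with $Y\cap N_\beta\subseteq C_\beta\subseteq N_\beta$. Its union is in $\C$, contains $Y$, and lies in $N$.

(ii). Assume that all $\kappa$--projective modules are projective, and let $\lambda\ge\kappa$ be regular. If $\PT(\lambda)$ fails, consider the non--projective module $M$ constructed in Proposition \ref{examples}(i). Its submodules $M(H')$ with $|H'|<\kappa$ are free and $<\kappa$--generated. The independence argument in that proof shows that $M(H')\subseteq M(H'')$ only if $H'\subseteq H''$. So these submodules form a $\kappa$--dense system in $M$, a contradiction.

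Conversely, assume $\PT(\lambda)$ for all regular $\lambda\ge\kappa$, and let $\C$ witness that $M$ is $\kappa$--projective. By induction on $|u|$, choose for each finite $u\subseteq M$ a module $C_u\in\C$ that contains $u$ and all $C_v$ with $v\subsetneq u$. For $Y\subseteq M$, let $C_Y$ be the union of the $C_u$ with $u\subseteq Y$ finite. The map $Y\mapsto C_Y$ preserves unions of chains. So, by induction on $|Y|$, we have $C_Y\in\C$ whenever $|Y|<\kappa$. If $|Y|\ge\kappa$, then $C_Y$ is $\leq|Y|$--generated. As $C_M=M$, it suffices to prove by induction on $\lambda=|Y|\ge\kappa$ that $C_Y$ is projective.

By the inductive hypothesis, $C_Y$ is the union of a continuous chain of length $\lambda$ of $<\lambda$--generated projective modules. If $\lambda$ is regular, then $C_Y$ is projective by Theorem \ref{almostproj}.

Let $\lambda$ be singular, so $\lambda>\kappa$. Lemma \ref{presentation} gives a presentation \eqref{pres} of $C_Y$ with $P$ free. Here $Q$ is projective, being the union of a continuous chain of direct summands of $P$. We may take $P$ of rank $\le\lambda$, and then $Q$ is a direct sum of $\lambda$ direct summands of $P$, so we may assume $|J|\le\lambda$.

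Let $K\subseteq J$ with $|K|<\lambda$, and put $\nu=|K|+\kappa$. Choose increasing sequences of sets $S_n\subseteq I$ and $Y_n\subseteq Y$ of cardinality $\le\nu$, with $S_0=\supp K$, such that $C_{Y_n}$ lies between the images of $P_{S_n}$ and $P_{S_{n+1}}$. Let $S$ and $Y'$ be their unions. The image of $P_S$ is $C_{Y'}$, which is projective by the inductive hypothesis. So $K$ splits by Lemma \ref{small}. By Lemma \ref{singular}, $J$ splits, and $C_Y$ is projective.
\end{proof}

\begin{Remark}
Everything known about transversals now carries over to all non--right perfect rings at once. By \cite{MS}, for each regular uncountable $\kappa<\aleph_{\omega^2}$ there are $\kappa$--projective modules that are not $\kappa^+$--projective. Relative to the existence of infinitely many supercompact cardinals, it is consistent that there are none for $\kappa=\aleph_{\omega^2+1}$. It is also consistent, relative to the same hypothesis, that $\PT(\lambda)$ holds for all $\lambda$ above the first fixed point $\chi$ of the aleph function. In that model, each $\chi^+$--projective module over each ring is projective.

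Herbera and Trlifaj proved that the class of all $\aleph_1$--projective modules is deconstructible only when $R$ is right perfect \cite[Corollary 7.3]{HT}. The class of all projective modules is always deconstructible. So, granted the consistency of the large cardinals, their theorem cannot be extended in ZFC from $\aleph_1$ to all $\kappa$, for any non--right perfect ring.
\end{Remark}

\end{document}
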